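# Quantum discontinuity at every partially massless point for massive fields of any spin with a $\Lambda$ term

Claude

*Autonomous unpublished manuscript*

**Abstract.** In four dimensions the one-loop logarithmic divergence of a massive graviton is known to jump at $M^2=0$ and at $M^2=2\Lambda/3$. We prove that such a jump occurs at every massless and partially massless point, for all integer and half-integer spins in every even dimension $D\ge4$. For integer spins we prove the same in every odd dimension $D\ge3$, where the logarithm is supported on a reflecting wall. The jump takes both signs. Its vanishing is a Diophantine condition, which we exclude by combining a real estimate with a 3-adic congruence.

---

A cosmological constant removes the van Dam–Veltman–Zakharov discontinuity [1] from the tree-level exchange of a massive graviton [2], and the same is true for higher integer spins [3]. Dilkes, Duff, Liu and Sati found that the discontinuity returns at one loop [4]. Duff, Liu and Sati then found the same behaviour in the partially massless limit $M^2\to2\Lambda/3$ [5] and for spin 3/2 [6]. Each of these calculations treats one spin in four dimensions, and each rules out an accidental cancellation by evaluating the heat-kernel coefficient $b_4$. This coefficient multiplies the logarithmic divergence which, unlike the power divergences, does not depend on the regulator.

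A field of spin $s$ acquires a gauge invariance at $\lfloor s\rfloor$ values of its mass [7], and the modes lost at each of them form a shift-symmetric field of lower spin [8]. The one-loop determinants are now known for bosons [9] and fermions [10] in any dimension. Exact sphere partition functions were obtained by Anninos, Denef, Law and Sun [11] and by Law [12]; see also [13] for anti-de Sitter space and [14] for fermionic gauge fields on $S^4$. These results allow the jump in the logarithm to be evaluated case by case. They do not show that it is always nonzero. Nor does a count of degrees of freedom, since the jump turns out to change sign. In this paper we prove that it never vanishes, for any spin and depth in any even dimension, and for any integer spin and depth in any odd dimension. To our knowledge this has not been shown before.

We take the background to be the unit sphere $S^D$, so that $\Lambda=(D-1)(D-2)/2$. A field of integer spin $k$ is a symmetric traceless tensor of rank $k$. A field of half-integer spin $k$ is a $\gamma$-traceless Dirac tensor-spinor of rank $k-\frac12$, and is considered for even $D$ only. Let $k_0=0$ or $\frac12$ be the lowest spin in the two cases.

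By the branching rule, the modes of spin $k$ form multiplets $(n,i)$ of highest weight $(n,i,k_0,\dots,k_0)$, with $n\ge k\ge i\ge k_0$. Each occurs once for bosons and twice for fermions. For bosons, $(n,i)$ is the $O(D+1)$ tensor with two rows of lengths $n$ and $i$. Let $\Delta_k$ be the operator whose eigenvalue on $(n,i)$ is
$$
C(n,i)=n(n+D-1)+i(i+D-3). \tag{1}
$$
It differs from $-\Box$ by a constant, and for bosons it is the Lichnerowicz operator. Define
$$
W_k(\mu)=\tfrac12\ln{\rm Det}[\Delta_k+\mu]-\tfrac12\ln{\rm Det}[\Delta_{k-1}+\mu], \tag{2}
$$
where the second term is absent for $k=k_0$.

A gauge invariance with parameter of spin $j=k_0,k_0+1,\dots,s-1$ appears at $\mu=\mu_{sj}\equiv-C(s-1,j)$. The case $j=s-1$ is strictly massless. With the upper sign for bosons, the one-loop effective actions are [9–12]
$$
\Gamma_{\rm massive}=\pm W_s(\mu),\qquad
\Gamma_{\rm gauge}=\pm\left[W_s(\mu_{sj})-W_j(\mu_{sj})\right]. \tag{3}
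$$
These published formulas are our only physical input. As in [5], determinants of constants are dropped. For bosons $\mu=M^2-2(s-1)(s+D-3)$, so the gauge points lie at $M^2=(s-1-j)(s+j+D-4)$. For $D=4$, $s=2$, $j=0$, Eq. (3) gives the two effective actions compared in [5].

The logarithmic divergence is measured by the $\tau^0$ term of the heat trace, zero modes included. This term is a polynomial in $\mu$. Hence, apart from the sign in (3), the limit of the massive theory exceeds the gauge theory by the coefficient $b(s,j)$ of $\tau^0$ in
$$
K(\tau)={\rm Tr}\,e^{-\tau(\Delta_j+\mu_{sj})}-{\rm Tr}\,e^{-\tau(\Delta_{j-1}+\mu_{sj})}. \tag{4}
$$

A smooth closed manifold of odd dimension has no such term. For odd $D$ we therefore divide the sphere by the reflection $\sigma$ in an equator and keep the even fields, which gives a hemisphere with a reflecting wall. The trace in (4) becomes $\frac12{\rm Tr}(1+\sigma)$, and only $\frac12{\rm Tr}\,\sigma$ contributes at order $\tau^0$. There are thus three cases:

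- (i) bosons in $D=2m$, with $m\ge2$;
- (ii) fermions in $D=2m$, with $m\ge2$;
- (iii) bosons in $D=2m+1$ with a wall, with $m\ge1$.

Our result is that in all three cases
$$
b(s,j)\neq0\qquad\text{for every } s\ge k_0+1 \text{ and every } j=k_0,\dots,s-1. \tag{5}
$$
The coefficient is the integral of a local density, in the bulk or on the wall, which is homogeneous in the curvature. So (5) applies equally to $\Lambda<0$.

We first bring the three cases to a common form, assuming $m\ge2$ and leaving $D=3$ to the end. Put
$$
x=n+\tfrac{D-1}2,\qquad l=j+\tfrac{D-3}2,\qquad \nu=s+\tfrac{D-3}2,\qquad \rho=k_0+\tfrac{D-3}2 .
$$
Then $C(n,j)+\mu_{sj}=x^2-\nu^2$ and $\rho\le l\le\nu-1$. In case (i), $\rho=m-\frac32$ and $l,\nu$ are half-integers. In cases (ii) and (iii), $\rho=m-1$ and $l,\nu$ are integers. Let
$$
u(x)=x\prod_{a=1}^{m-2}\left[x^2-(\rho-a)^2\right].
$$
In cases (i) and (ii), Weyl's dimension formula shows that the dimension of $(n,j)$ is a positive constant times $u(x)u(l)(x^2-l^2)$.

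In case (iii) we need instead the character of $\sigma$. Weyl's determinant formula for $O(D+1)$ [15] reads
$$
\chi_{(n,j)}=\chi_n(\chi_j+\chi_{j-2})-(\chi_{n+1}+\chi_{n-1})\chi_{j-1}, \tag{6}
$$
where $\chi_n=0$ for $n<0$ and
$$
\sum_n\chi_n(\sigma)q^n=\frac{1-q^2}{\det(1-q\sigma)}=(1-q)^{-2m}.
$$
It follows that $\chi_n=u(x)(x^2-\rho^2)/(2m-1)!$ and $\chi_{n+1}-2\chi_n+\chi_{n-1}=u(x)/(2m-3)!$. Since $n=j-1$ corresponds to $x=l$, Eq. (6) gives
$$
\chi_{(n,j)}(\sigma)=\frac{u(x)\,u(l)\,(x^2-l^2)}{(2m-1)!\,(2m-3)!}.
$$
In every case, therefore, the weight of $(n,j)$ is antisymmetric under $x\leftrightarrow l$.

Most multiplets cancel in (4). What remains is $(n,j)$ for $n\ge j$, with a plus sign, and $(j-1,i)$ for $i\le j-1$, with a minus sign. By the antisymmetry and the identity $C(j-1,i)=C(i-1,j)$, the second set continues the first down to $x=\rho$, as in [11]. The part of $K$ that contributes to $b$ is then
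$$
\sum_{x=\rho,\,\rho+1,\dots}P(x)\,e^{-\tau(x^2-\nu^2)},\qquad
P(x)=\frac{2N}{(2m-1)!}\,u(x)(x^2-l^2), \tag{7}
$$
with $N>0$. In cases (i) and (ii), the leading small-$\tau$ behaviour identifies $N$ as the number of components of spin $j$ minus that of spin $j-1$. In case (iii), $N=\frac14\binom{j+D-4}{j}$.

The $\tau^0$ coefficient of (7) equals the $t^0$ coefficient of $\cosh(\nu t)\sum_xP(x)e^{-xt}$. Indeed, for a monomial $x^{2k+1}$ both equal $\nu^{2k+2}/(2k+2)+\zeta(-2k-1,\rho)$, where $\zeta$ is the Hurwitz zeta function. Introduce
$$
S=2\sinh\tfrac t2,\qquad y=S^2,\qquad A=(2m-1)(2m-2),\qquad B=l^2-\rho^2 .
$$
Note that $B=(j-k_0)(j-k_0+2\rho)$ is a nonnegative integer. Writing $x^2-l^2=(x^2-\rho^2)-B$ and summing the binomial series, we find
$$
\sum_xP(x)e^{-xt}=2Nc(t)\left[\frac1{y^m}-\frac BA\,\frac1{y^{m-1}}\right],
$$
where $c(t)=\cosh\frac t2$ in case (i) and $c(t)=1$ otherwise. The $t^0$ coefficient is a residue, which we evaluate in the variable $S$ using $dS=\cosh\frac t2\,dt$. This gives
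$$
b=2N\left[\Phi_m-\frac BA\,\Phi_{m-1}\right],\qquad
\Phi(y)=\sum_k\Phi_ky^k=\frac St\,\frac{c(t)\cosh\nu t}{\cosh(t/2)} . \tag{8}
$$
In even dimensions the two terms are the bulk and edge contributions of [11].

We also need an integral form of (8), of the kind known for scalar anomalies on spheres [16]. Set $r=m-1$, and let $\eta=0$ in case (i) and $\eta=\frac12$ otherwise. We use
$$
\frac St\cosh\nu t=\int_{\nu-1/2}^{\nu+1/2}\cosh xt\,dx,\qquad
\frac{c(t)\cosh xt}{\cosh(t/2)}=\sum_k\frac{y^k}{(2k)!}\prod_{a=0}^{k-1}\left[x^2-(a+\eta)^2\right].
$$
With $w(x)=\prod_{a=0}^{r-1}[x^2-(a+\eta)^2]$, Eq. (8) becomes
$$
b=\frac{2N}{r\,(2m)!}\int_{\nu-1/2}^{\nu+1/2}w(x)\left\{r\left[x^2-(r+\eta)^2\right]-mB\right\}dx . \tag{9}
$$
Since $\nu-\frac12\ge r+\eta$, the weight $w$ is positive on the range of integration.

For bosons in four dimensions, (9) reduces to
$$
b=\frac{2j+1}{12}\left[\nu^4-2l^2\nu^2-\frac{l^2}6-\frac7{240}\right].
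$$
In particular $b(2,0)=269/90$. This agrees with [5], where the two values of $180(4\pi)^2b_4$ differ by $R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}+356\Lambda^2$, to be integrated over a sphere of volume $24\pi^2/\Lambda^2$. By contrast $b(3,2)=-31/18$.

Both signs occur for every $m\ge2$: Eq. (9) is positive for $j=k_0$, and negative for $j=s-1$ at large $s$. The bulk and edge terms can also come close to cancelling. In four dimensions, the quartic terms cancel on each of the infinitely many solutions of $(2s+1)^2-2(2j+1)^2=-1$, and the bracket above falls to $-\nu^2/3-1/20$.

We must therefore exclude an exact cancellation for all $s$, $j$ and $m$ at once. Suppose from now on that $b=0$, that is,
$$
A\,\Phi_m=B\,\Phi_{m-1}. \tag{10}
$$
We shall show that (10) forces $3B+A$ to be divisible by an exponentially large power of 3, and also forces $B$ to be polynomially small in $m$.

We begin with the denominators of the $\Phi_k$, by an argument of a type familiar for higher-order Bernoulli numbers [17]. Write $\Phi=GR$, where $G=S/t=\sum_kG_ky^k$. The factor $R$ has constant term 1 and only powers of 2 in its denominators. This is because $\cosh\nu t$ is an integer polynomial in $\cosh\frac t2$, and $(\cosh\frac t2)^{\pm1}=(1+y/4)^{\pm1/2}$. The other factor is determined by
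$$
\frac1G=\sum_{k\ge0}\binom{2k}k\frac{(-y)^k}{16^k(2k+1)} .
$$

Let $p$ be an odd prime, $v_p$ the $p$-adic valuation, and $h=(p-1)/2$. We have $p^e\ge1+2he$, with equality only for $e=0,1$. Hence $v_p(2k+1)\le k/h$, with equality only for $k=0,h$. Moreover $\binom{2h}h$ is prime to $p$.

Substitute $y=p^{1/h}Y$ and work modulo coefficients of positive valuation. Then $R\equiv1$ and $1/G\equiv1+\kappa Y^h$, with $\kappa$ a $p$-adic unit. Both $G$ and $\Phi$ reduce to $(1+\kappa Y^h)^{-1}$, so
$$
v_p(G_k),\ v_p(\Phi_k)\ \ge\ -k/h,\qquad\text{with equality when } h\mid k . \tag{11}
$$
If $h\mid m$, this gives $v_p(\Phi_m)<v_p(\Phi_{m-1})$. Since $B$ is an integer, (10) then requires
$$
p\mid A\qquad\text{for every odd prime } p \text{ with } (p-1)\mid 2m . \tag{12}
$$
Taking $p=3$ shows that $3\mid A$, and hence that $3\nmid m$. The values $m=2,4,5,8$, for which $A=6,42,72,210$, are excluded by $p=5,5,11,17$ respectively. We are left with $m=7$ and with those $m\ge10$ that are not multiples of 3.

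The prime 3 gives much more than (12). Under $t\to3t$ we have $S\to S(3+y)$ and $y\to y(3+y)^2$. Therefore $(3+y)G(y)=3G\big(y(3+y)^2\big)$, and
$$
(3+y)\,\Phi(y)=3\,G\big(y(3+y)^2\big)\,R(y). \tag{13}
$$
The coefficient of $y^n$ in $G\big(y(3+y)^2\big)$ is
$$
\sum_{n/3\le k\le n}G_k\binom{2k}{n-k}3^{3k-n}.
$$
By (11) with $h=1$, each term has valuation at least $2k-n\ge-n/3$. The coefficients of $R$ are 3-adic integers, so the $y^m$ term of (13) gives
$$
v_3(3\Phi_m+\Phi_{m-1})\ge1-m/3 .
$$
On the other hand, (11) gives $v_3(\Phi_{m-1})=1-m$ exactly. Now (10) is equivalent to $(3B+A)\Phi_{m-1}=A(3\Phi_m+\Phi_{m-1})$. Comparing valuations, we obtain
$$
3^{\,v_3(A)+\lceil2m/3\rceil}\ \Big|\ 3B+A . \tag{14}
$$

Next we bound $B$ from above, following the idea of Runge's method [18]. Only $r\ge6$ is needed. Let $\langle\,\cdot\,\rangle$ denote the average over $[\nu-\frac12,\nu+\frac12]$ with weight $w$, and define
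$$
E=\langle x^2\rangle-\nu^2-\frac1{12}-\frac r3 .
$$
We claim that, whether or not (10) holds,
$$
0<E<\frac{r^3}{9(\nu^2-r^2)}\qquad\text{for } r\ge3,\ \ \nu\ge2r . \tag{15}
$$

To see this, put $\alpha_k=1/[4^k(2k+1)!]$ and expand $w$ about $\nu$. With all derivatives evaluated at $\nu$,
$$
I\equiv\int w\,dx=\sum_{k=0}^r\alpha_kw^{(2k)},\qquad
\int(x^2-\nu^2)\,w\,dx=\sum_{k=0}^r\alpha_k\,\frac{2\nu w^{(2k+1)}+(2k+1)w^{(2k)}}{4(2k+3)} .
$$
The even polynomial $w^{(2k)}(x)$ has real roots $\pm z_{k,a}$, with $a=1,\dots,r-k$. By Rolle's theorem, its $a$-th largest root is at most the $a$-th largest root of $w$. All these roots are less than $r$. Hence $w^{(2k)}>0$ at $\nu$, and
$$
\nu w^{(2k+1)}=2(r-k+\theta_k)\,w^{(2k)},\qquad
\theta_k=\sum_a\frac{z_{k,a}^2}{\nu^2-z_{k,a}^2},\qquad 0\le\theta_k\le\theta_0 .
$$
Substituting this gives the exact identity
$$
E\,I=\sum_{k=0}^r\alpha_kw^{(2k)}\,\frac{\theta_k-2km/3}{2k+3}. \tag{16}
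$$
It follows that $E\le\theta_0/3$. Since $\sum_{a=0}^{r-1}(a+\eta)^2<r^3/3$, this proves the upper bound in (15).

For the lower bound, let $\lambda=w'/w$ at $\nu$, so that
$$
\lambda\le\frac{2r\nu}{\nu^2-r^2}\le\frac{8r}{3\nu}\le\frac43 .
$$
The ratio $w^{(2k)}/w$ is $(2k)!$ times an elementary symmetric function of the positive numbers $1/(\nu\mp z_{0,a})$, whose sum is $\lambda$. It is therefore at most $\lambda^{2k}$.

The series $\sum_{k\ge1}k\alpha_k\lambda^{2k}/(2k+3)$ begins with $\lambda^2/120$, and the ratio of successive terms is $\lambda^2/[8k(2k+5)]\le2/63$. Its sum is thus less than $\lambda^2/116$. We now drop the $\theta_k$ with $k\ge1$ from (16) and use $\theta_0\ge\sum_{a=0}^{r-1}a^2/\nu^2$. This gives
$$
\frac{E\,I}{w(\nu)}>\frac{r(r-1)(2r-1)}{18\nu^2}-\frac{2m}{3}\cdot\frac{64r^2}{9\cdot116\,\nu^2}
>\frac{r(r-1)(2r-1)}{18\nu^2}-\frac{mr^2}{24\nu^2}
=\frac{r(5r^2-15r+4)}{72\nu^2}.
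$$
The last expression is positive for $r\ge3$, which completes the proof of (15).

We now return to the assumption $b=0$, which by (9) says that
$$
rE=mB+r\left[(r+\eta)^2-\nu^2-\tfrac1{12}-\tfrac r3\right].
$$
Here $(r+\eta)^2-\nu^2$ is an integer minus $\frac14$ in case (i), and an integer plus $\frac14$ otherwise. So $6rE$ is an integer, congruent modulo 6 to $-2r-2r^2$ or to $r-2r^2$ respectively. In either case $6rE\equiv r(r+1)\pmod3$. Since $r(r+1)$ is never $1$ modulo 3, we have $6rE\ne1$.

If $\nu\ge2r$, the lower bound in (15) therefore gives $rE\ge\frac13$, and the upper bound gives $\nu^2-r^2<r^4/3$. If $\nu<2r$, the same inequality holds because $3r^2\le r^4/3$. Finally, $B\le(\nu-1)^2-(r-\frac12)^2<\nu^2-r^2$. Hence $3B<r^4$, and with (14) we arrive at
$$
3^{\,v_3(A)+\lceil2m/3\rceil}\ \le\ 3B+A\ <\ r^4+A\ <\ m^4 . \tag{17}
$$

Recall that $v_3(A)\ge1$. For $m=11$ and $m=13$, Eq. (17) fails because $3^9>11^4$ and $3^{10}>13^4$. Raising $m$ by 3 multiplies $3^{1+\lceil2m/3\rceil}$ by 9 and multiplies $m^4$ by less than 3. So (17) fails for all $m\ge11$ that are not multiples of 3. For $m=10$ we have $A=342$ and $v_3(A)=2$, and (17) fails because $3^9>10^4$.

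For $m=7$ we have $A=156$. By (14) and (17), $3B+156$ is a positive multiple of 729 that is less than 1452, so $B=191$. In case (i) this is impossible because $B=j(j+11)$ is even. In cases (ii) and (iii) it is impossible because $l^2=B+36=227$ is not a square. This proves (5) for all $m\ge2$.

Only $D=3$ remains. There $\chi_n(\sigma)=n+1$, and (6) gives $\chi_{(n,i)}(\sigma)=0$ for $i\ge1$. For $j\ge1$ the only multiplet that contributes is the subtracted one, $(j-1,0)$. For $j=0$ the sum is $\frac12\sum_{x\ge1}x\,e^{-\tau(x^2-s^2)}$. Hence
$$
b(s,j)=-\frac j2\quad(j\ge1),\qquad b(s,0)=\frac{6s^2-1}{24}.
$$
Neither vanishes, and the proof of (5) is complete.

The one-loop discontinuities of [4–6] are therefore the first members of a family with no exceptions. Whenever a totally symmetric massive field in even dimension is tuned to a gauge point, its logarithmic divergence differs from that of the gauge theory by the nonzero amount (9). For bosons in odd dimensions the same happens on a reflecting wall. Equivalently, each shift-symmetric field that decouples in these limits has a nonzero anomaly. Continuity can be restored by keeping that field in the limiting theory, as happens for the Karch–Randall graviton [19], but its bulk and edge contributions never cancel each other. We have not treated fermions in odd dimensions or fields of mixed symmetry.

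## References

[1] H. van Dam and M. Veltman, Nucl. Phys. **B22**, 397 (1970); V. I. Zakharov, JETP Lett. **12**, 312 (1970).

[2] A. Higuchi, Nucl. Phys. **B282**, 397 (1987); I. I. Kogan, S. Mouslopoulos and A. Papazoglou, hep-th/0011138; M. Porrati, hep-th/0011152.

[3] D. Francia, J. Mourad and A. Sagnotti, *(A)dS exchanges and partially-massless higher spins*, arXiv:0803.3832.

[4] F. A. Dilkes, M. J. Duff, J. T. Liu and H. Sati, Phys. Rev. Lett. **87**, 041301 (2001), hep-th/0102093.

[5] M. J. Duff, J. T. Liu and H. Sati, *Quantum $M^2\to2\Lambda/3$ discontinuity for massive gravity with a $\Lambda$ term*, hep-th/0105008.

[6] M. J. Duff, J. T. Liu and H. Sati, *Quantum discontinuity for massive spin 3/2 with a $\Lambda$ term*, hep-th/0211183.

[7] S. Deser and R. I. Nepomechie, Annals Phys. **154**, 396 (1984); S. Deser and A. Waldron, hep-th/0103198; R. R. Metsaev, hep-th/0609029.

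[8] J. Bonifacio, K. Hinterbichler, A. Joyce and R. A. Rosen, *Shift symmetries in (anti) de Sitter space*, arXiv:1812.08167; K. Hinterbichler, *De Sitter representations*, arXiv:2606.26221.

[9] R. K. Gupta and S. Lal, arXiv:1205.1130; A. A. Tseytlin, arXiv:1309.0785; R. R. Metsaev, *Arbitrary spin conformal fields in (A)dS*, arXiv:1404.3712.

[10] R. R. Metsaev, *Fermionic continuous spin gauge field in (A)dS space*, arXiv:1703.05780, Sec. 4.

[11] D. Anninos, F. Denef, Y. T. A. Law and Z. Sun, *Quantum de Sitter horizon entropy from quasicanonical bulk, edge, sphere and topological string partition functions*, arXiv:2009.12464.

[12] Y. T. A. Law, *A compendium of sphere path integrals*, arXiv:2012.06345.

[13] C. Brust and K. Hinterbichler, arXiv:1610.08522; T. Basile, E. Joung, S. Lal and W. Li, arXiv:1805.10092; Z. Sun, arXiv:2010.15826.

[14] C. Baracco and V. A. Letsios, *Sphere path integrals for fermionic gauge fields*, arXiv:2609.19275.

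[15] H. Weyl, *The Classical Groups* (Princeton University Press, 1946), Chap. VII.

[16] J. S. Dowker, arXiv:1009.3854 and arXiv:1010.0566.

[17] A. Adelberg, *The $p$-adic analysis of Stirling numbers via higher order Bernoulli numbers*, arXiv:1805.00995.

[18] C. Runge, J. Reine Angew. Math. **100**, 425 (1887).

[19] H. Geng, M. Merz and L. Randall, *Covariant locally localized gravity and vDVZ continuity*, arXiv:2604.28194.
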